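\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bdry}{\partial}
\newcommand{\mA}{\mathsf{A}}
\newcommand{\mU}{\mathsf{U}}
\newcommand{\Salt}{\mathcal{S}_{\mathrm{alt}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\wt}{wt}

\title{Alternating surgeries that require non-invertible knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct alternating links whose double branched covers are obtained by Dehn surgery on a knot in $S^3$, but by no surgery on any strongly invertible knot. Every knot with a surgery to one of these manifolds is a non-invertible hyperbolic L-space knot. The links have arbitrarily large slice genus with either orientation. Hence the converse of the Montesinos Trick, which McCoy proved for alternating links and non-integral slopes, fails for alternating links and integral slopes. The construction also answers a question of Baker, Kegel, and McCoy on the possible sets of alternating surgery slopes.
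\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A non-trivial Dehn surgery on a knot in $S^3$ is an {\em alternating surgery} if it produces the double branched cover $\Sigma(L)$ of a non-split alternating link $L$. These manifolds are L-spaces \cite{OS}, and they include the lens spaces. The classical source of such surgeries is the Montesinos Trick \cite{Mo}. A rational tangle replacement taking the unknot to $L$ lifts to a surgery on a strongly invertible knot, and the surgery is integral when the replacement is a banding.

McCoy conjectured that every knot with an alternating surgery arises in this way from an almost alternating diagram of the unknot \cite{Mc3}. Baker and Luecke disproved this by finding asymmetric knots with alternating surgeries \cite{BL}. Their theorem concerns the knots. It leaves open whether the Montesinos Trick still accounts for all of the manifolds.

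\begin{question}\label{q:main}
Suppose $L$ is alternating and $\Sigma(L)$ is obtained by surgery on a knot in $S^3$. Is $\Sigma(L)$ obtained by surgery on a strongly invertible knot?
\end{question}

There is substantial evidence for a positive answer. Greene showed that a lens space obtained by integral surgery on a knot is obtained from a Berge knot \cite{Gr1}. McCoy showed that if $\Sigma(L)$ is obtained by a non-integral surgery, then $L$ is unknotted by a rational tangle replacement in an alternating diagram \cite{Mc1,Mc2}. Baker, Kegel, and McCoy found that every knot in the SnapPy census with an alternating surgery is strongly invertible \cite{BKM}. Our main result is that the answer is negative.

\begin{theorem}\label{thm:main}
There are infinitely many hyperbolic $3$--manifolds $Y$ such that
\begin{enumerate}
\item $Y$ is the double branched cover of an alternating link,
\item $Y$ is obtained by integral surgery on a knot in $S^3$, and
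\item $Y$ is not obtained by any surgery on a strongly invertible knot in $S^3$.
\end{enumerate}
Every knot in $S^3$ with a surgery to such a $Y$ is a non-invertible hyperbolic L-space knot.
\end{theorem}

Each of these manifolds has an involution with quotient $S^3$, so (3) cannot be deduced from a lack of symmetry in $Y$. The obstruction comes from the branch set, and it may be made arbitrarily large.

\begin{theorem}\label{thm:genus}
For every $g$ there is a prime alternating link $L$ of two components such that $\Sigma(L)$ is obtained by integral surgery on a knot in $S^3$ and, however $L$ is oriented, every connected oriented surface that it bounds in $B^4$ has genus at least $g$. In particular, for $g\geq 1$ no banding of $L$ produces the unknot.
\end{theorem}

By contrast, an alternating knot whose double branched cover is a half-integral surgery on a knot has unknotting number one \cite{Mc2}.

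\begin{remark}
Baker and Luecke close \cite{BL} with a conjectural description of the bandings of the unknot that produce alternating links. We do not settle that conjecture. Theorem~\ref{thm:main} shows that no description of bandings can yield all the manifolds obtained by alternating surgery.
\end{remark}

\subsection{Alternating surgery slopes}
Let $\Salt(K)$ be the set of alternating surgery slopes of a non-trivial knot $K$, mirrored so that these slopes are positive. When this set is non-empty, Baker, Kegel, and McCoy extract an integer $N$ from the Alexander polynomial of $K$ \cite{BKM}. They conjecture that $\Salt(K)\subseteq\{N-1,N\}$ unless $K$ comes from an unknotting crossing in an alternating diagram. They realize the sets $\{N-1\}$ and $\{N-1,N\}$, and ask whether the remaining one occurs \cite[Question 1.11]{BKM}.

\begin{theorem}\label{thm:slopes}
There are infinitely many hyperbolic knots $K$ with $\Salt(K)=\{N\}$.
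\end{theorem}

\subsection{Overview of the construction}
To each word $w$ in two letters $\mA$ and $\mU$ we associate an alternating link $L_w$, a closure of a braid on eight strands. The proof of Theorem~\ref{thm:main} then has three steps.
\begin{enumerate}
\item We show that $\Sigma(L_w)$ is always an integral surgery on a knot (Theorem~\ref{thm:surgery}). By the lantern relation, a single surgery trades three edges of the Tait graph of $L_w$ for three others. The new graph is typically non-planar, but it still describes a $3$--manifold, and local moves show that this manifold is $S^3$.
\item We show that $w$ may be chosen so that $L_w$ has a large Levine--Tristram signature with each orientation (Proposition~\ref{prop:signature}). The two letters generate the affine group of $\F_2^3$ acting on the eight strands. This lets us insert opposite twists along any two parallel lines of strands. Although the twists come in opposite pairs, a suitable periodic pattern of them makes the signature grow.
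\item We show that, for these words, $\Sigma(L_w)$ is hyperbolic and has only one involution with quotient $S^3$ up to conjugacy (Proposition~\ref{prop:involution}). A strongly invertible knot with an integral surgery to $\Sigma(L_w)$ would therefore give a banding of $L_w$ itself to the unknot.
\end{enumerate}

The idea of realizing a surgery on a link by a surgery on a single knot lying near a planar surface comes from the lashings of \cite{BL}. The local moves in (1) are spatial versions of the untongue move for almost alternating diagrams \cite{Ts,Mc2}. Step (2) is in the spirit of the work of Gambaudo and Ghys on signatures of braids \cite{GG}, though we compute directly with Seifert forms.

\subsection{Basic notation}
The {\em Tait graph} of a checkerboard colored diagram has a vertex for each black region and a signed edge for each crossing. We color alternating diagrams so that all edges are positive, and an edge is positive unless we say otherwise.

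For an oriented link $L$ with Seifert matrix $V$ and a unit complex number $\omega\neq 1$, the signature of $(1-\omega)V+(1-\bar\omega)V^T$ is denoted $\sigma_\omega(L)$. We use three standard facts \cite{Tr,Mu}.
\begin{itemize}
\item[(S1)] A banding that respects orientations changes $\sigma_\omega$ by at most $1$.
\item[(S2)] If a two-component link $L$ bounds a connected oriented surface of genus $g$ in $B^4$ and $\omega$ has prime power order, then $|\sigma_\omega(L)|\leq 2g+1$.
\item[(S3)] Reversing one component of a two-component link $L$ changes $\sigma_{-1}$ by $\pm2\lk(L)$.
\end{itemize}

\section{Spatial graphs and the lantern relation}\label{sec:graphs}

We use a form of the chainmail surgery diagrams of Polyak, which extend the usual surgery diagrams of double branched covers; see \cite{Ag,OS}.

\begin{defn}
Let $G$ be a finite connected graph embedded in $S^3$, with a sign on each edge. Remove a small open ball about each vertex and take the double of what remains. Each edge $e$ doubles to a knot $C_e$. A parallel copy of $e$ doubles to a longitude of $C_e$, and this longitude is independent of the choice of copy because twists in the two halves cancel. Let $Y(G)$ be the result of $(-1)$--surgery on $C_e$ for each positive edge and $(+1)$--surgery on $C_e$ for each negative edge.
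\end{defn}

The manifold $Y(G)$ depends only on the isotopy class of $G$. Suppose $G$ lies in a $2$--sphere. Then reflection in this sphere, composed with the exchange of the two halves of the double, is a strong inversion of the link $\bigcup C_e$. By the Montesinos Trick, $Y(G)$ is the double branched cover of the link with Tait graph $G$.

\begin{lemma}\label{lem:moves}
The following moves between connected signed graphs in $S^3$ preserve $Y(G)$.
\begin{enumerate}
\item Delete a vertex of valence one together with its edge.
\item Delete two edges of opposite signs that cobound a disk with interior disjoint from $G$.
\item Suppose a trivalent vertex $n$ is joined to three distinct vertices $a,b,c$, and only the edge $nc$ is negative. Replace these three edges by a triangle running alongside them, with $ab$ positive and with $ac$ and $bc$ negative.
\end{enumerate}
\end{lemma}

\begin{proof}
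Each move is supported in a ball that is a thickened disk. The edges involved lie in the disk, and the ball meets the rest of $G$ only at one, two, or three vertices. Using the reflection in the disk as above, the part of $Y(G)$ lying over this ball is the double branched cover of the tangle described by these edges. The three moves change this tangle by the three Reidemeister moves, so they do not change its double branched cover relative to the boundary.
\end{proof}

\begin{defn}\label{def:cornered}
A {\em cornered graph} is a graph $G_0\subset S^2$, possibly disconnected, together with a disk $\Delta\subset S^2$ that meets $G_0$ in exactly four vertices $(p_1,p_2,p_3,p_4)$. These vertices, the {\em corners}, lie in this order on $\bdry\Delta$, so that $\Delta$ is a quadrilateral.

The {\em planar closure} of $G_0$ is obtained by adding the three sides $p_1p_2$, $p_2p_3$, $p_3p_4$ of $\Delta$. A {\em crossed closure} of $G_0$ is obtained by instead adding the side $p_4p_1$ as a negative edge, and the two diagonals $p_1p_3$ and $p_2p_4$ as positive edges with one passing over the other. There are two crossed closures, according to which diagonal is on top.
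\end{defn}

\begin{lemma}\label{lem:lantern}
Suppose the planar closure $G$ of a cornered graph is connected. Then, for one of its crossed closures $G'$, the manifold $Y(G')$ is obtained by integral surgery on a knot $\kappa\subset Y(G)$.
\end{lemma}

\begin{proof}
The part of $\Delta$ outside the vertex balls doubles to a four-holed sphere $P$. The sides of $\Delta$ double to its boundary curves $C_{12},C_{23},C_{34},C_{41}$, and the diagonals double to curves $C_{13},C_{24}\subset P$ that meet twice. The longitudes of these curves are given by $P$. Let $\tau_{ij}$ be the positive Dehn twist along $C_{ij}$.

The lantern relation \cite[Section 5.1]{FM} provides a curve $\kappa\subset P$, separating $C_{12}\cup C_{34}$ from $C_{23}\cup C_{41}$, with $\tau_{12}\tau_{23}\tau_{34}\tau_{41}=\tau_{13}\tau_{24}\tau_\kappa$. The boundary twists are central, so
\[ \tau_{12}\,\tau_{23}\,\tau_{34}\,\tau_\kappa^{-1}=\tau_{41}^{-1}\,\tau_{13}\,\tau_{24}. \]
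Cutting along $P$ and regluing by a product of twists is the same as doing $(\mp1)$--surgery on the twisting curves, placed in successive levels of $P\times I$. The left side then describes $(+1)$--surgery on $\kappa$ in $Y(G)$. Since $P\times I$ is the double of a thickening of $\Delta$, the right side describes $Y(G')$ for a crossed closure $G'$.
\end{proof}

\section{A construction of alternating surgeries via cornered graphs}\label{sec:construction}

\subsection{The links $L_w$}
Begin with the cornered graph that has four vertices $p_1,p_2,p_3,p_4$ and two parallel edges running along the side $p_4p_1$ of $\Delta$. We enlarge a cornered graph by the following two moves. Each adds two edges and a vertex $n$ in the interior of $\Delta$, after which $\Delta$ is shrunk to a quadrilateral with the indicated corners.
\begin{itemize}
\item[$\mA$:] Add the side $p_1p_2$ and an edge $p_4n$. The new corners are $(p_1,p_2,p_3,n)$.
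\item[$\mU$:] Add the side $p_3p_4$ and an edge $p_3n$. The new corners are $(p_4,p_1,p_2,n)$.
\end{itemize}
Given a word $w$ in positive powers of $\mA$ and $\mU$, apply its letters from left to right. Let $G_w$ be the planar closure of the result, and let $L_w$ be the alternating link with Tait graph $G_w$.

\begin{theorem}\label{thm:surgery}
For every word $w$, the manifold $\Sigma(L_w)$ is obtained by integral surgery on a knot $K_w$ in $S^3$.
\end{theorem}

\begin{proof}
We show by induction on the length of $w$ that both crossed closures $G'$ satisfy $Y(G')=S^3$. Then the knot $\kappa\subset\Sigma(L_w)$ of Lemma~\ref{lem:lantern} has an integral surgery to $S^3$, and we take $K_w$ to be its surgery dual.

For the empty word, the negative edge $p_4p_1$ cancels one of the two initial edges. A tree remains, and so $Y(G')=S^3$ by Lemma~\ref{lem:moves}(1).

For a non-empty word, let $(p_1,p_2,p_3,p_4)$ be the corners before the last letter is applied, and let $n$ be the last vertex.

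Suppose the last letter is $\mA$. In $G'$, the vertex $n$ has positive edges to $p_2$ and $p_4$ and a negative edge to $p_1$. Lemma~\ref{lem:moves}(3) replaces these by a positive edge $p_2p_4$ and negative edges $p_1p_2$ and $p_1p_4$. The triangle $p_1p_2n$, taken in the level of the diagonal $p_2n$, misses the other diagonal. Across this triangle, the negative edge $p_1p_2$ cancels the side added by $\mA$. The edge $p_2p_4$ crosses $p_1p_3$ once. Thus we have a crossed closure for the shorter word.

Suppose the last letter is $\mU$. Now the diagonals of $G'$ are $p_4p_2$ and $p_1n$, and $n$ has positive edges to $p_1$ and $p_3$ and a negative edge to $p_4$. Lemma~\ref{lem:moves}(3) replaces these by a positive edge $p_1p_3$ and negative edges $p_3p_4$ and $p_1p_4$. Across the triangle $p_3p_4n$, the negative edge $p_3p_4$ cancels the side added by $\mU$. Across the triangle $p_4p_1n$, taken in the level of the diagonal $p_1n$, the negative edge $p_1p_4$ is isotopic to a side of the previous quadrilateral. Again we have a crossed closure for the shorter word.
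\end{proof}

\subsection{Padded words}
Call $w$ {\em padded} if
\[ w=\mU^{m_0}\mA^{k_1}\mU^{m_1}\cdots\mA^{k_r}\mU^{m_r} \quad\text{with every } m_i\geq 14 \text{ and every } k_i\neq 2. \]
For such a word, $G_w$ is easy to describe. Set $M=\sum m_i$. Name vertices by integers so that, after $j$ letters $\mU$, the corners are $(j+2,j+1,j,j+3)$. When $\mA$ is applied, the new corner inherits the name of the corner it replaces. Then $G_w$ consists of
\begin{itemize}
\item two parallel edges $\{2,3\}$,
\item the edges $\{j,j+3\}$ and $\{j,j+4\}$ for $0\leq j<M$, and
\item the edges $\{M+2,M+1\}$, $\{M+1,M\}$, $\{M,M+3\}$,
\end{itemize}
modified as follows. A power $\mA^k$ occurring after $j$ letters $\mU$ adds $k$ parallel edges $\{j+1,j+2\}$ and subdivides $\{j-1,j+3\}$ into $k+1$ edges.

Let $\Gamma_w$ be obtained from $G_w$ by suppressing the vertices of valence two and merging parallel edges. Each edge of $\Gamma_w$ represents a path or a bundle of parallel edges in $G_w$, and hence a twist region of the diagram.

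\begin{lemma}\label{lem:core}
If $w$ is padded, then $\Gamma_w$ is simple and $3$--connected. The identity is the only automorphism of $\Gamma_w$ that takes each edge to one representing a path or bundle of the same kind and size.
\end{lemma}

\begin{proof}
First ignore the letters $\mA$. The vertices $0$, $1$, and $M+3$ are suppressed. The faces of the resulting graph have vertex sets $\{j,j+3,j+4,j+7\}$ for $2\leq j\leq M-5$, together with
\[ \{2,3,4,5\},\quad \{2,3,6\},\quad \{3,4,7\},\quad \{4,5,8\} \]
and the images of these four under $j\mapsto M+4-j$. Any two faces are disjoint or meet in a single vertex or a single edge, so the graph is $3$--connected. Each power of $\mA$ adds a diagonal to a different quadrilateral face, which preserves $3$--connectivity.

The edge $\{2,3\}$ is the only one representing exactly two parallel edges. Its ends have valences $3$ and $4$, and its two faces are a triangle and a quadrilateral. So an automorphism as in the statement fixes this edge, both its ends, and both its faces. Since a $3$--connected planar graph embeds uniquely in the sphere, the automorphism is the identity.
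\end{proof}

\section{Signatures of the links $L_w$}\label{sec:signature}

\subsection{The eight strands}
At each stage of the construction, the circle $\bdry\Delta$ meets the diagram of $L_w$ in eight points. Number these {\em positions} $1,\dots,8$ in cyclic order, with $2i-1$ and $2i$ on the two sides of the black region $p_i$. An edge $p_ip_{i+1}$ is a crossing between positions $2i$ and $2i+1$. An edge $p_in$ is a crossing of the opposite handedness between positions $2i-1$ and $2i$.

Thus $L_w$ consists of an outer cap, a braid of eight strands running inward through an annulus, and an inner cap. Identify the positions with the points $(x,y,z)$ of $\F_2^3$ as follows.
\[
\begin{array}{c|cccccccc}
\text{position} & 1&2&3&4&5&6&7&8\\ \hline
xyz & 000&100&010&111&110&001&101&011
\end{array}
\]
The letter $\mA$ permutes the positions by $(2\,3)(7\,8)$. The letter $\mU$ applies $(6\,7)$, then $(5\,6)$, and then adds $2$ modulo $8$; this is the $7$--cycle $(1\,3\,5\,8\,2\,4\,6)$. In coordinates,
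\[ \mA(x,y,z)=(y,x,z) \quad\text{and}\quad \mU(x,y,z)=(x+y,\,z+1,\,x). \]

\begin{lemma}\label{lem:affine}
Every invertible affine transformation of $\F_2^3$ is the permutation of a padded word in which each $k_i$ equals $1$.
\end{lemma}

\begin{proof}
The $7$--cycle $\mU$ fixes position $7$ and $\mA$ moves it, so the group they generate is transitive. The involution $\mA$ has a fixed point. Hence the stabilizer of position $7$ is a subgroup of $GL_3(\F_2)$ of order divisible by $14$, and the only such subgroup is $GL_3(\F_2)$ itself. So we obtain the whole affine group. This group is finite, so positive words suffice, and $\mU^{14}$ may be inserted anywhere without changing the permutation.
\end{proof}

Name each strand by its position at the outer end. The outer cap joins the strands in the pairs
\[ \{000,100\},\quad \{010,111\},\quad \{110,001\},\quad \{101,011\}. \]
The inner cap joins the positions in the pairs $\{1,3\},\{2,5\},\{4,7\},\{6,8\}$, that is, by the translation $010$.

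For the rest of this section we use words whose total permutation is that of $\mA$. Then the inner cap joins each strand $s$ to the strand $s+100$. Hence $L_w$ has two components, one of which contains just the strands $000$ and $100$. Both caps join strands with $x=0$ to strands with $x=1$. So we may orient $L_w$ with the former running inward and the latter outward. Call this the {\em first orientation}. The {\em second orientation} is obtained by reversing one component.

\subsection{A pattern of twists}
A {\em chord} is a pair consisting of an inward strand $(0,u)$ and an outward strand $(1,v)$, where $u,v\in\F_2^2$. We denote it by $(u,v)$. Two distinct chords $(u,v)$ and $(u',v')$ are {\em parallel} if $u+v=u'+v'$, that is, if they are parallel lines in $\F_2^3$.

The pairs of positions $\{2,3\}$ and $\{7,8\}$ are parallel lines as well. So by Lemma~\ref{lem:affine} we may bring any two parallel chords to these pairs, in either order. The word $\mA^{2k}$ then gives the first chord $k$ full twists and the second $k$ full twists of the opposite handedness.

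Let $\chi_1,\chi_2,\chi_3\colon\F_2^2\to\{\pm1\}$ be the non-trivial characters, and give the chord $(u,v)$ the weight
\[ \wt(u,v)=\chi_3(u)+\bigl(\chi_1(u)+\chi_2(u)\bigr)\chi_3(v). \]
The weights in each parallel class sum to zero. Hence there is a list of chords $c_1,\dots,c_m$, with $m$ even and repetitions allowed, such that $c_{2i-1}$ is parallel to $c_{2i}$ and such that, setting $x_j=(-1)^{j+1}$,
\[ \sum_{j\,:\,c_j=(u,v)}x_j=\wt(u,v) \quad\text{for every chord } (u,v). \]
Fix such a list. For $c_j=(u,v)$, let $f_j\in\R^8$ be the vector that equals $1$ on the strand $(0,u)$, equals $-1$ on $(1,v)$, and vanishes elsewhere. Let $E$ be the diagonal $8\times 8$ matrix that is $+1$ on inward strands and $-1$ on outward strands. Define $m\times m$ matrices
\[ X=\mathrm{diag}(x_1,\dots,x_m),\qquad Q_{jl}=f_j^TEf_l,\qquad Q^\sharp_{jl}=\sgn(l-j)\,Q_{jl}. \]

\begin{lemma}\label{lem:det}
$\det(X+tQ)=\pm(1-4t)(1+4t+32t^2)$.
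\end{lemma}

\begin{proof}
Let $T=E\sum_jx_jf_jf_j^T$. Since $X^2=I$ and $\det(I+CD)=\det(I+DC)$, we have $\det(X+tQ)=\pm\det(I+tT)$. Write a vector of $\R^8$ as a pair $(\alpha,\beta)$ of functions on $\F_2^2$. Then
\[ T(\alpha,\beta)=\Bigl(u\mapsto\sum_v\wt(u,v)\bigl(\alpha(u)-\beta(v)\bigr),\ \ v\mapsto\sum_u\wt(u,v)\bigl(\alpha(u)-\beta(v)\bigr)\Bigr). \]
By orthogonality of characters, $T$ annihilates $(0,\chi_1)$, $(0,\chi_2)$, and $(1,1)$, while $T(1,0)=4(\chi_3,0)$ and $T(\chi_3,0)=4(1,1)$. So $T$ is nilpotent on the span of these five vectors. On a complementary subspace,
\begin{align*}
T(\chi_1-\chi_2,0)&=-4(\chi_1-\chi_2,0),\\
T(\chi_1+\chi_2,0)&=4(\chi_1+\chi_2,0)+8(0,\chi_3),\\
T(0,\chi_3)&=-4(\chi_1+\chi_2,0).
\end{align*}
Thus the characteristic polynomial of $T$ is $\lambda^5(\lambda+4)(\lambda^2-4\lambda+32)$.
\end{proof}

The weights were chosen so that this determinant has exactly one real zero. For a Hermitian matrix $H$ and a sign $\eta=\pm$, let $\ind_\eta(H)$ be the number of eigenvalues of sign $\eta$, minus half the size of $H$. This quantity does not decrease under small perturbations, and it changes by at most $r$ under a perturbation of rank $r$. The signature of $H$ is at least $2\ind_\eta(H)$ in absolute value.

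Let $S_B$ be the $B\times B$ matrix whose $(b,b')$ entry is $\sgn(b'-b)$.

\begin{lemma}\label{lem:index}
There are $\delta>0$ and a sign $\eta$ such that the Hermitian matrices
\[ H_B=I_B\otimes X+\tfrac{i\delta}{2}\bigl(S_B\otimes Q+I_B\otimes Q^\sharp\bigr) \]
satisfy $\ind_\eta(H_B)\to\infty$ as $B\to\infty$.
\end{lemma}

\begin{proof}
The matrix $X$ has signature zero. By Lemma~\ref{lem:det}, as $t$ runs through $\R$ exactly one eigenvalue of $X+tQ$ changes sign, and it does so at $t=1/4$. No other eigenvalue ever vanishes. So there is a sign $\eta$ such that $\ind_\eta(X+tQ)$ equals $0$ for $t\leq1/4$ and equals $1$ for $t>1/4$.

Set $R=2(m+1)$ and $H(t)=X+tQ+\frac{i\delta}{2}Q^\sharp$. By compactness, for all small $\delta$ we have
\[ \ind_\eta H(t)\geq0 \ \text{ for } |t|\leq R, \qquad \ind_\eta H(t)\geq1 \ \text{ for } 1\leq t\leq R. \]
For every $t$ we have $\ind_\eta H(t)\geq -m/2$.

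If $\zeta^B=-1$, then $(\zeta,\zeta^2,\dots,\zeta^B)$ is an eigenvector of $S_B$ with eigenvalue $(1+\zeta)/(1-\zeta)$. Hence the eigenvalues of $iS_B$ are $\cot\frac{(2l-1)\pi}{2B}$ for $l=1,\dots,B$. It follows that $H_B$ is unitarily equivalent to the direct sum of the matrices $H(t_l)$, where $t_l=\frac{\delta}{2}\cot\frac{(2l-1)\pi}{2B}$.

For $a>0$, the number of $l$ with $t_l>a$ is $\frac{B}{\pi}\arctan\frac{\delta}{2a}+O(1)$, and the same number have $t_l<-a$. Therefore
\[ \ind_\eta(H_B)\geq\frac{B}{\pi}\Bigl(\arctan\frac{\delta}{2}-(m+1)\arctan\frac{\delta}{2R}\Bigr)-O(1). \]
By the choice of $R$, the coefficient of $B$ is positive for small $\delta$.
\end{proof}

\subsection{Large signatures}
Say a twist region with at least two crossings in an oriented diagram is {\em coherent} if its two strands run in the same direction.

\begin{proposition}\label{prop:signature}
For every $h$ there is a padded word $w$ such that $L_w$ has two components and the following holds for each orientation of $L_w$. There is an $\omega$ of prime power order with
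\[ |\sigma_\omega(L_w)|\geq h+\ell, \]
where $\ell$ is the largest number of crossings in a coherent twist region (and $\ell=0$ if there is none).
\end{proposition}

\begin{proof}
Given $B\geq2$ and $k\geq2$, build a padded word as follows. For $i=1,\dots,m/2$ in turn, use Lemma~\ref{lem:affine} to bring $c_{2i-1}$ to the positions $\{2,3\}$ and $c_{2i}$ to $\{7,8\}$, and then apply $\mA^{2k}$. Repeat this whole process $B$ times. Finally, use Lemma~\ref{lem:affine} to make the total permutation that of $\mA$. The connecting words are chosen independently of $k$.

Call the resulting link $L(k)$. It is obtained from a fixed link $L(0)$ by $\pm k$ full twists along $Bm$ disjoint disks $D_a$, each meeting the two strands of a chord. The indices $a=(b,j)$, with $1\leq b\leq B$ and $1\leq j\leq m$, are ordered lexicographically, and we write $f_a=f_j$. Since $\sigma_\omega$ is unchanged by reversing all components, there are two orientations to consider.

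\medskip
{\bf The first orientation.}
Attach an oriented band in the inner cap to turn $L(k)$ into a knot $J(k)$. Each $\bdry D_a$ has linking number zero with $J(0)$, so $J(0)$ has a Seifert surface $F$ disjoint from all these circles. Let $V_0$ be its Seifert matrix and $\Omega=V_0-V_0^T$ its intersection form. Let $\Phi\colon H_1(F)\to\Z^{Bm}$ record linking numbers with the circles $\bdry D_a$. Then $J(k)$ has Seifert matrix
\[ V_k=V_0+k\,\Phi^T\widehat X\Phi, \qquad\text{where } \widehat X=\pm I_B\otimes X. \]
Take $\delta$ from Lemma~\ref{lem:index}, and let $\omega_k=e^{i\theta}$ where $2k\tan(\theta/2)=\delta$. Then $\sigma_{\omega_k}(J(k))$ is the signature of $\tan(\theta/2)(V_k+V_k^T)-i\Omega$. As $k\to\infty$, this matrix converges to
\[ H_\infty=\delta\,\Phi^T\widehat X\Phi-i\Omega. \]
The two diagonal blocks of
\[ \begin{pmatrix}-i\Omega&\Phi^T\\ \Phi&-\delta^{-1}\widehat X\end{pmatrix} \]
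are invertible and have signature zero. Comparing their Schur complements shows that $H_\infty$ has the same indices $\ind_\pm$ as
\begin{equation}\label{eq:schur}
-\bigl(\widehat X+i\delta\,\Phi\Omega^{-1}\Phi^T\bigr).
\end{equation}

We now compute $\Phi\Omega^{-1}\Phi^T$. The $a$th coordinate of $\Phi$ is given by intersection with the $1$--manifold $\gamma_a=F\cap D_a$. Orient $\gamma_a$ so that the signs of its two endpoints are given by $f_a$. Up to one overall sign, the $(a,a')$ entry of $\Phi\Omega^{-1}\Phi^T$ is the intersection number of the cycles obtained by closing up $\gamma_a$ and $\gamma_{a'}$ along $\bdry F$. The $\gamma_a$ are disjoint, so this number is $\pm1$ if their endpoints alternate along $J(0)$ and is $0$ otherwise.

To be explicit, order the points of $J(0)$ starting from a base point in the outer cap. Up to one overall sign the entry is
\[ \tfrac12\sum_{P\in\bdry\gamma_a}\ \sum_{P'\in\bdry\gamma_{a'}}s(P)\,s(P')\,\sgn(P'-P), \]
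where $s$ denotes the sign of an endpoint. If $P$ and $P'$ lie on the same strand, then $\sgn(P'-P)$ equals $\sgn(a'-a)$ for an inward strand and $-\sgn(a'-a)$ for an outward strand. If they lie on different strands, then $\sgn(P'-P)$ depends only on the two strands. Thus the entry is
\[ \tfrac12\sgn(a'-a)\,f_a^TEf_{a'}+\tfrac12f_a^TZf_{a'} \]
for some $8\times8$ matrix $Z$. The first terms form the matrix $\frac12(S_B\otimes Q+I_B\otimes Q^\sharp)$, and the second terms form a matrix of rank at most $8$.

Hence, up to sign and complex conjugation, \eqref{eq:schur} differs from $H_B$ by a matrix of rank at most $8$. With (S1), we obtain for all large $k$ that
\[ |\sigma_{\omega}(L(k))|\geq2\ind_\eta(H_B)-17 \]
for $\omega=\omega_k$. The same bound holds for all $\omega$ close to $\omega_k$, and so for some $\omega$ of prime power order.

The twist regions coming from the powers $\mA^{2k}$ are not coherent, and all the others have at most two crossings. So $\ell\leq2$. By Lemma~\ref{lem:index}, we may fix $B\geq2$ so that the required inequality holds for all large $k$.

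\medskip
{\bf The second orientation.}
Keep $B$ fixed. With the first orientation, $\sigma_{-1}(L(k))$ is bounded independently of $k$, because $V_k$ has a fixed size. A chord $(u,v)$ joins the two components when exactly one of $u$ and $v$ is zero. These chords have total weight
\[ \sum_v\wt(0,v)+\sum_u\wt(u,0)-2\wt(0,0)=4+0-6=-2. \]
So $|\lk(L(k))|=2Bk+O(1)$. By (S3), with the second orientation we have $|\sigma_{-1}(L(k))|=4Bk+O(1)$. Every twist region has at most $2k+1$ crossings, so the required inequality again holds for all large $k$.
\end{proof}

\section{Involutions of the double branched cover}\label{sec:involution}

Throughout this section $w$ is padded and $L=L_w$. By Lemma~\ref{lem:core} the diagram of $L$ is reduced and prime, and it is not the standard diagram of a $(2,n)$--torus link. So $L$ is a prime hyperbolic link \cite{Me}.

Lemma~\ref{lem:core} also shows that a circle meeting the diagram in four points bounds, on one side, part of a single twist region (possibly with no crossings). In particular, flypes do not change the diagram.

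We use the Flyping Theorem of Menasco and Thistlethwaite in its strong form \cite{MT}. It says that an orientation preserving homeomorphism between the links of two reduced prime alternating diagrams is isotopic, through homeomorphisms of pairs, to a composition of flypes and flat homeomorphisms. A homeomorphism is {\em flat} if it is induced by an isomorphism of diagrams on the projection sphere, possibly turning the sphere over.

\begin{lemma}\label{lem:hyperbolic}
The manifold $\Sigma(L)$ is hyperbolic.
\end{lemma}

\begin{proof}
By the Orbifold Theorem and Dunbar's classification \cite{BP,Du}, the double branched cover of a hyperbolic link is hyperbolic unless the link has an essential Conway sphere or is a Montesinos link. Here two-bridge links count as Montesinos links.

By \cite{Me} (see also \cite[\S3]{Th}), an essential Conway sphere may be isotoped to be either visible or hidden in the diagram. A visible sphere meets the projection sphere in a circle crossing the diagram four times. Here such a sphere bounds a rational tangle, so it is inessential.

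A hidden sphere divides the diagram into two crossings and four $2$--strand tangles, so that the Tait graph is obtained from the complete graph $K_4$ by substituting these tangles for four of its edges. If all four tangles were parts of twist regions, then $\Gamma_w$ would have at most four vertices. Otherwise the complement of one tangle is part of a twist region. But that complement contains the other five edges of $K_4$, so it is neither a path nor a bundle of parallel edges. Thus there is no hidden sphere.

Finally, an alternating Montesinos link has a reduced alternating diagram in Montesinos form \cite{LT}. The Tait graph of that diagram is series-parallel, and $G_w$ is not. By the Flyping Theorem, $L$ is not a Montesinos link.
\end{proof}

\begin{proposition}\label{prop:involution}
If $L'\subset S^3$ is a link with $\Sigma(L')\cong\Sigma(L)$, then $(S^3,L')\cong(S^3,L)$.
\end{proposition}

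\begin{proof}
By the Orbifold Theorem, both covering involutions are conjugate to elements of the finite group $\mathcal{I}$ of orientation preserving isometries of $\Sigma(L)$. We may assume that the covering involution $\iota$ for $L$ lies in $\mathcal{I}$. It suffices to show that all involutions in $\mathcal{I}$ are conjugate.

We first show that the centralizer of $\iota$ is $\langle\iota\rangle$. An element of the centralizer descends to an orientation preserving isometry $f$ of the quotient orbifold, which is a homeomorphism of $(S^3,L)$. Enclose each twist region in a ball. Every flype of our diagram is either supported in one of these balls or is such a flype composed with a flat homeomorphism. So by the Flyping Theorem, $f$ is isotopic to a homeomorphism that permutes the balls and is flat outside them.

This homeomorphism preserves the checkerboard coloring, since it preserves the orientation of $S^3$ and all edges of $G_w$ are positive. It therefore induces an automorphism of $\Gamma_w$ as in Lemma~\ref{lem:core}, which must be the identity. Hence $f$ is isotopic to a homeomorphism that is the identity outside the balls.

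The balls contain rational tangles, so loops outside them generate the orbifold fundamental group. Thus $f$ induces the trivial outer automorphism of this group. Being an isometry of a closed hyperbolic orbifold, $f$ is the identity.

Now take a Sylow $2$--subgroup of $\mathcal{I}$ containing $\iota$. Its center is non-trivial and centralizes $\iota$, so its center is $\langle\iota\rangle$. Then the whole subgroup centralizes $\iota$ and so equals $\langle\iota\rangle$. By Sylow's theorems, every involution in $\mathcal{I}$ is conjugate to $\iota$.
\end{proof}

\section{Alternating surgeries that require non-invertible knots}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Take $L=L_w$ from Proposition~\ref{prop:signature} with $h=2g+1$. It is prime by Section~\ref{sec:involution}, and $\Sigma(L)$ is an integral surgery on a knot by Theorem~\ref{thm:surgery}. The genus bound follows from (S2).

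A banding of $L$ that produces a knot joins the two components, so it respects some orientation of $L$. If that knot were trivial, then $L$ would bound an oriented annulus in $B^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $L=L_w$ from Proposition~\ref{prop:signature} with $h\geq2$, and set $Y=\Sigma(L)$. By Theorem~\ref{thm:surgery} and Lemma~\ref{lem:hyperbolic}, $Y$ is a hyperbolic manifold satisfying (1) and (2). By Proposition~\ref{prop:involution}, letting $h$ grow gives infinitely many distinct manifolds. Suppose that $Y$ is obtained by surgery on some knot $K\subset S^3$. Then $K$ is an L-space knot \cite{OS}.

\medskip
{\bf The surgery is integral.}
Otherwise, by McCoy's theorem \cite{Mc1}, a reduced alternating diagram of $L$ contains a rational tangle whose replacement by a single crossing gives the unknot. By Section~\ref{sec:involution}, this diagram is ours, and the tangle is part of a twist region with, say, $j$ crossings. So the unknot is obtained by changing the number of half twists in that region by at most $j+1$. The change is odd since the number of components changes, and hence $j\geq2$.

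Outside the twist region, $L$ consists of two arcs, one from each component. So an orientation of the unknot induces an orientation of $L$. The same orientations of the four ends then extend over twist regions of both parities, which is only possible for a coherent twist region. By (S1), $|\sigma_\omega(L)|\leq j+1\leq\ell+1$ for all $\omega$. This contradicts Proposition~\ref{prop:signature}.

\medskip
{\bf $K$ is not strongly invertible.}
Otherwise, by the Montesinos Trick, $Y\cong\Sigma(L')$ for a link $L'$ obtained from the unknot by a banding. By Proposition~\ref{prop:involution}, a banding of $L$ produces the unknot. Then (S1) gives an orientation of $L$ with $|\sigma_\omega(L)|\leq1$ for all $\omega$, again a contradiction. This proves (3).

\medskip
{\bf $K$ is hyperbolic.}
Since $Y$ is hyperbolic, $K$ is neither trivial nor a torus knot. Suppose $K$ is a satellite. The companion torus compresses in $Y$, and $Y$ has no lens space summand. By \cite{Ga,Sc}, the surgery takes the companion solid torus to a solid torus, and $K$ is a braid in it of some winding number $d\geq2$.

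If $p$ is the surgery slope, then $\gcd(p,d)=1$ and $Y$ is $p/d^2$--surgery on the companion \cite{Go}. This surgery is non-integral, contrary to the first step. So $K$ is hyperbolic. Since an invertible hyperbolic knot is strongly invertible \cite{Ka}, $K$ is non-invertible.
\end{proof}

\section{Alternating surgery slopes of the knots $K_w$}\label{sec:slopes}

\subsection{Changemaker lattices}
For a connected graph $G$, let $\Lambda(G)$ be the lattice of integer functions $\xi$ on the vertices modulo constants, with $|\xi|^2=\sum_{ab\in E(G)}(\xi(a)-\xi(b))^2$. Suppose $G$ is the Tait graph of an alternating diagram. Then $Y(G)$ bounds a simply connected $4$--manifold $X(G)$ with intersection lattice $\Lambda(G)$, and $-X(G)$ is sharp \cite{OS}. Moreover, $\Lambda(G)$ is the lattice of integer flows on the planar dual of $G$.

A {\em changemaker} is an integer vector $s=(s_0,\dots,s_r)$ with $1=s_0\leq\dots\leq s_r$ and $s_j\leq1+s_0+\dots+s_{j-1}$ for $j\geq1$. It is {\em tight} if equality holds for some $j\geq1$. Its entries greater than $1$ are its {\em stable coefficients}. We use the following results about a non-trivial knot $K$ with a positive alternating surgery.

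\begin{itemize}
\item[(C1)] Suppose $p$--surgery on $K$ is $-Y(G)$, where $p$ is a positive integer and $G$ is the Tait graph of a reduced alternating diagram. The union of $X(G)$ with the trace of the surgery has diagonal intersection lattice. In it, the generator for the trace is a changemaker $s$ with $|s|^2=p$ and $s^\perp=\Lambda(G)$ \cite{Gr2}. The stable coefficients of $s$ depend only on the Alexander polynomial of $K$ \cite{Mc3}.
\item[(C2)] The integer $N$ is characterized by the fact that $N-1$ is the least norm $|s|^2$ of a changemaker with these stable coefficients \cite[Proposition 3.2]{BKM}.
\item[(C3)] Either $\Salt(K)\subseteq\{N-1,N\}$, or there is a knot $K'$ with the same Alexander polynomial such that $\Salt(K)\subseteq\Salt(K')$ and $\Salt(K')$ consists of all the slopes in $[N-1,N]$ or in $[N-1,N+1]$ \cite[Theorem 1.2]{BKM}.
\end{itemize}

\subsection{The lattices for $K_w$}
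Fix a padded word $w$ and set $p=\det L_w$. Let $p_1,\dots,p_4$ be the final corners, write $\xi_i=\xi(p_i)$, and define
\[ D(\xi)=\xi_2-\xi_1+\xi_4-\xi_3. \]

\begin{lemma}\label{lem:changemaker}
After possibly mirroring $K_w$, its $p$--surgery is $-Y(G_w)$. The associated changemaker $s$ is not tight, and deleting one of its entries equal to $1$ gives a changemaker $s'$ with $(s')^\perp\cong\ker D\subset\Lambda(G_w)$.
\end{lemma}

\begin{proof}
Set $q(\xi)=|\xi|^2-D(\xi)^2$. The identity
\[ (\xi_1-\xi_2)^2+(\xi_2-\xi_3)^2+(\xi_3-\xi_4)^2-D(\xi)^2=(\xi_1-\xi_3)^2+(\xi_2-\xi_4)^2-(\xi_1-\xi_4)^2 \]
shows that $q$ is the signed sum of squares over the edges of a crossed closure. For the empty word it is the form of a tree. In terms of the previous corners, the letters $\mA$ and $\mU$ add to $q$ the squares $(\xi(n)-\xi_2-\xi_4+\xi_1)^2$ and $(\xi(n)-\xi_1-\xi_3+\xi_4)^2$ respectively. So $q$ is isomorphic to the standard positive definite diagonal form.

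The knot $\kappa$ of Lemma~\ref{lem:lantern} is homologous to a sum of $C_{12}$ and $C_{34}$. It represents $\pm D$ in $H_1(Y(G_w))=\Lambda(G_w)^*/\Lambda(G_w)$. Attach a $2$--handle to $X(G_w)$ along $\kappa$ so as to obtain a $4$--manifold with boundary $S^3$. Its intersection form on $\Lambda(G_w)\oplus\Z$ may be written
\[ |\xi|^2+2tD(\xi)+ct^2=q(\xi)+\bigl(t+D(\xi)\bigr)^2+(c-1)t^2 \]
for some integer $c$. The determinant $1+p(c-1)$ is $\pm1$ and $p>2$, so $c=1$.

The form is therefore positive definite, which gives the sign of the surgery. It is the diagonal lattice of (C1), and $t+D(\xi)$ is one of its coordinates. The sublattice $\Lambda(G_w)=\{t=0\}$ projects isomorphically onto the remaining coordinates, so the corresponding entry of $s$ is $\pm1$. Call this coordinate the zeroth. Deleting it gives a vector $s'$ with $(s')^\perp\cong\ker D$.

Suppose $s$ is tight at the index $j$. Then $2e_0+e_1+\dots+e_{j-1}-e_j$ is an irreducible vector of $s^\perp$ \cite[\S3]{Gr1}. An irreducible vector of $\Lambda(G_w)$ is the indicator function of a connected set of vertices with connected complement \cite[\S2]{BKM}. Since $D=\pm2$ on this vector, $G_w$ contains disjoint paths from $p_1$ to $p_3$ and from $p_2$ to $p_4$. This is impossible, because $p_1,p_2,p_3,p_4$ lie in this order on a face. So $s$ is not tight, and consequently $s'$ is a changemaker.
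\end{proof}

\begin{lemma}\label{lem:nonplanar}
The lattice $\ker D$ is not isomorphic to $\Lambda(G)$ for any planar graph $G$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the edges $p_1p_2$ and $p_3p_4$. In the planar dual of $G_w$, their dual edges both meet the vertex corresponding to the face that contains $\Delta$. Detach them from this vertex and join them to each other. The lattice of flows on the resulting graph $H$ is $\ker D$. The lattice of flows determines a graph up to $2$--isomorphism and contraction of bridges \cite{SW,Gr3}. So it suffices to show that $H$ is non-planar.

The graph $H$ is the planar dual of $G_w/\{a,b\}$, together with a path joining the two faces that lay across $a$ and $b$ from $\Delta$. In the notation of Lemma~\ref{lem:core}, $a=\{M+2,M+1\}$ and $b=\{M,M+3\}$. Contracting $b$ only shortens a path. Contracting $a$ identifies $M+2$ with $M+1$. The two faces in question become the bigon $\{M-2,M+1\}$ and the triangle $\{M-4,M-1,M\}$.

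After the bigon is collapsed to an edge, any two faces of $\Gamma_w/a$ still meet in at most a vertex or an edge. So this graph and its dual are $3$--connected. The graph $H$ contains a subdivision of that dual, in which the bigon is a subdivision vertex. This subdivision embeds uniquely in the sphere. The bigon and the triangle share no vertex, so they do not lie on a common face of the embedding. Since $H$ joins them by a path, $H$ is non-planar.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
By Lemma~\ref{lem:changemaker} and (C2), we have $p\in\Salt(K_w)$ and $p\geq N$. The vector $s'$ is the only changemaker of norm $p-1$ with the stable coefficients of $s$. So by Lemma~\ref{lem:nonplanar} and (C1), $p-1$ is not an alternating surgery slope for any knot with the Alexander polynomial of $K_w$.

This excludes the second alternative of (C3), in which $\Salt(K')$ would contain $p$ and hence $p-1$. Therefore $\Salt(K_w)\subseteq\{N-1,N\}$. It follows that $p=N$ and $\Salt(K_w)=\{N\}$.

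For the words used in Theorem~\ref{thm:main}, the knots $K_w$ are hyperbolic. Each has just one alternating surgery and these surgeries give infinitely many manifolds, so infinitely many of the knots are distinct.
\end{proof}

\section{Questions}

Our obstruction needs $L$ to have two components, since a banding between two knots does not respect orientations.

\begin{question}
Is there an alternating knot whose double branched cover is an integral surgery on a knot in $S^3$, but which admits no banding to the unknot?
\end{question}

Theorem~\ref{thm:genus} gives a lower bound on the number of orientation-respecting bandings needed to unknot $L$. For arbitrary bandings it only shows that at least two are needed.

\begin{question}
Is there a bound on the number of bandings needed to unknot an alternating link whose double branched cover is an integral surgery on a knot in $S^3$?
\end{question}

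\end{document}
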